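\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of Heisenberg's inequality in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 42B10, 42B35; Secondary 46E30}
\keywords{Fourier transform, uncertainty principles, weighted Lebesgue spaces}

\begin{abstract}
We give a short proof of the Saucedo--Tikhonov characterizations of the
non-symmetric and symmetric Heisenberg inequalities in Lebesgue spaces,
including all endpoints and broken power weights. The upper bounds come from
the Hausdorff--Young inequality and the lower bounds from sums of Gaussians.
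\end{abstract}
\maketitle

\section{Introduction}

With the Fourier transform normalized as
$$\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i\langle x,\xi\rangle}\,dx,$$
the Heisenberg uncertainty principle (HUP) takes the additive form
$$\norm{f}_2\lesssim\norm{f|x|}_2+\norm{\widehat f|\xi|}_2;$$
see the survey \cite{FS}. Saucedo and Tikhonov \cite{ST} determined exactly
when its \emph{non-symmetric} and \emph{symmetric} analogues in weighted
Lebesgue spaces are true. We reprove both characterizations by a shorter
argument.

Throughout, $f$ is a tempered distribution such that $f$ and $\widehat f$ are
locally integrable functions; for instance, $f\in L^1$ or $f\in L^2$. All our
examples are Schwartz functions, so the theorems also hold in any smaller
class that contains $\mathcal S(\R^d)$. Apart from H\"older's inequality and
similar elementary facts, we use two textbook results \cite{Gr}. They are the
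Hausdorff--Young inequality
\begin{equation}\label{HY}
\norm{u}_k\le\norm{\widehat u}_{k'},\qquad 2\le k\le\infty,
\end{equation}
and Khinchin's inequality for finitely many $z_j\in\mathbb C$ and independent
uniform signs $\varepsilon_j$,
\begin{equation}\label{Kh}
\mathbb E\Big|\sum_j\varepsilon_jz_j\Big|^q\approx
\Big(\sum_j|z_j|^2\Big)^{q/2},\qquad 1\le q<\infty.
\end{equation}

\subsection{Non-symmetric HUP}
Consider the inequality
\begin{equation}\label{nonsym}
\norm{f}_q\lesssim\norm{f|x|^\alpha}_q+\norm{\widehat f|\xi|^\beta}_p.
\end{equation}
Its variant with $\norm f_2$ on the left goes back to Cowling and Price
\cite{CP}. Sufficient conditions for \eqref{nonsym} were found by
Steinerberger \cite{St} for $(p,q)=(\infty,1)$ and by Xiao \cite{Xi} for
$p=q'$. Many related inequalities have been deduced from \eqref{HY} in
\cite{DLP,HLL,Ta}, following \cite{WW}, and Auscher \cite{Au} reviews two short
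proofs for $p=q=2$, $d=1$. To our knowledge, the only earlier proof in the full
range is that of \cite{ST}.

The answer is governed by one exponent, namely the least $s\ge q$ for which
\eqref{HY} applies and $s'\le p$. Set
$$s=\max(2,q,p'),\qquad \sigma=d\Big(\frac1{p'}-\frac1s\Big),\qquad
\kappa=d\Big(\frac1p+\frac1q-1\Big).$$

\begin{theorem}[{\cite[Theorem 1.1]{ST}}]\label{thm:power}
Let $1\le p,q\le\infty$ and $\alpha,\beta>0$. A necessary and sufficient
condition for \eqref{nonsym} is
\begin{equation}\label{cond}
\beta>\sigma,\qquad\text{or}\qquad \beta=\sigma\ \text{ and }\ p\le q<\infty.
\end{equation}
\end{theorem}

This is a special case of a result on broken power weights. For $A=(A_1,A_2)$,
let $|x|^A$ mean $|x|^{A_1}$ if $|x|<1$ and $|x|^{A_2}$ if $|x|\ge1$. Put
$$H(y)=\sup\big\{\norm f_q:\ \norm{f|x|^A}_q\le y,\
\norm{\widehat f|\xi|^B}_p\le1\big\},\qquad y>0.$$
To describe the endpoints, let $\rho=q$ if $\max(2,p')<q<\infty$, let
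$\rho=s'$ otherwise, and let $\frac1r=(\frac1\rho-\frac1p)_+$. Explicitly:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
 & s&\sigma&\rho&1/r\\ \hline
p\le2,\ q\le p' & p'&0&p&0\\
2\le q<\infty,\ q>p' & q&-\kappa&q&(\frac1q-\frac1p)_+\\
q=\infty,\ p>1&\infty&-\kappa&1&\frac1{p'}\\
q<2<p&2&d(\frac12-\frac1p)&2&\frac12-\frac1p
\end{array}
\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{ST}}]\label{thm:H}
Let $1\le p,q\le\infty$ and $A_i,B_i>0$, $i=1,2$. Put
$b_i=\kappa+\max(B_i,\sigma)\ge0$, and let $\theta=1/r$ if $B_1=\sigma$ and
$\theta=0$ otherwise. If $\beta=B_2$ satisfies \eqref{cond}, then
$$H(y)\approx\begin{cases}
y^{\frac{b_2}{A_1+b_2}},&y\le1,\\[2pt]
y^{\frac{b_1}{A_2+b_1}}\,\big(\log(1+y)\big)^{\frac{\theta A_2}{A_2+b_1}},&y\ge1.
\end{cases}$$
If it does not, then $H(y)=\infty$ for all $y>0$.
\end{theorem}

\begin{remark}
In \cite{ST} both theorems are stated case by case. To recover that form, note
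that $\sigma=\max(0,-\kappa)$ in the first three rows of \eqref{table}. There,
comparing a positive exponent with $\sigma$ is the same as comparing it with
$d(1-\frac1p-\frac1q)$, and $(b_1,b_2)$ is the pair called $\beta_{p,q}$ in
\cite{ST}. In the last row $\sigma>-\kappa$ and
$(b_1,b_2)=\beta_{p,2}+d(\frac1q-\frac12)$. The last three rows give,
respectively, the logarithms in items (2b), (4b) and (3b) of
\cite[Theorem 3.1]{ST}.
\end{remark}

The proof in \cite{ST} depends on the characterization of Fourier inequalities
with monotone weights in \cite{ST2}. That result is used to compute sharp local
estimates on $\R^d$ and on the torus. The upper and lower bounds for $H$ are
then derived range by range, with a separate argument for $q=\infty$. We need
neither \cite{ST2} nor these computations. We prove one two-sided estimate,
Theorem~\ref{thm:main}, and obtain all cases of Theorem~\ref{thm:H} from it by
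summing a geometric progression.

\subsection{Symmetric HUP}
The second inequality is
\begin{equation}\label{sym}
\norm f_p\norm{\widehat f}_{p'}\lesssim
\norm{f|x|^A}_p\norm{\widehat f|\xi|^B}_{p'}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{ST}}]\label{thm:sym}
Let $2\le p\le\infty$, $A_i,B_i>0$ and $\delta=d(\frac12-\frac1p)$. Inequality
\eqref{sym} is true precisely when
\begin{equation}\label{symcond}
A_2>\delta,\qquad A_2\ge B_1,\qquad B_2^2\ge A_1\max(A_1,\delta),
\end{equation}
where the last inequality is required to be strict if $A_1=\delta$.
\end{theorem}

The last condition contains $B_2\ge A_1$, and it splits into the three
alternatives of \cite{ST} according to the sign of $A_1-\delta$. Sufficiency is
deduced from Theorem~\ref{thm:H}, as in \cite{ST}. For necessity, \cite{ST}
constructs a second family of random examples. We show by convexity that
Theorem~\ref{thm:H} gives necessity as well.

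\subsection{Broken power weights}
A dilate of a broken power weight is in general not such a weight, so we work
in a larger class. Fix $a>0$ and an integer $m\ge a$. Call
$w:(0,\infty)\to(0,\infty)$ \emph{admissible} if
\begin{equation}\label{adm}
\lambda^a\le\frac{w(\lambda\tau)}{w(\tau)}\le\lambda^m,
\qquad\lambda\ge1,\ \tau>0,
\end{equation}
and write $w(x)=w(|x|)$ for $x\in\R^d\setminus\{0\}$. This class is invariant
under dilations and under multiplication by positive constants. It contains
$|x|^A$ whenever $a\le A_1,A_2\le m$. In statements about admissible weights,
implicit constants depend only on $d,p,q,a,m$. In statements about power
weights they may also depend on the exponents.

\subsection{Structure of the paper}
Section~\ref{sec:local} contains the one Fourier estimate that we need.
Theorems~\ref{thm:power} and \ref{thm:H} are proved in
Section~\ref{sec:nonsym}, and Theorem~\ref{thm:sym} in Section~\ref{sec:sym}.

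\section{Local uncertainty principle}\label{sec:local}

Let $D_0=\{|\xi|\le1\}$ and $D_j=\{2^{j-1}<|\xi|\le2^j\}$ for $j\ge1$.
Estimates of the following type are classical; see Herz \cite{He}. The proof is
the usual splitting from real interpolation, in the spirit of the proofs of
Sobolev-type embeddings in \cite{CX,Vy}.

\begin{lemma}\label{lem:local}
Let $\gamma_j=2^{j\sigma}\norm{\widehat u}_{L^p(D_j)}$, $j\ge0$. Then
$$\norm u_{L^q(|x|<1)}\lesssim\norm u_s\lesssim\norm\gamma_{\ell^\rho}.$$
\end{lemma}

\begin{proof}
The first inequality holds because $q\le s$. For the second, assume that
$\gamma\in\ell^\rho$. By H\"older's inequality,
\begin{equation}\label{block}
\norm{\widehat u}_{L^{k'}(D_j)}\lesssim2^{jd(\frac1s-\frac1k)}\gamma_j,
\qquad p'\le k\le\infty.
\end{equation}
If $\rho=s'$, we take $k=s$ and get
$\norm u_s\le\norm{\widehat u}_{s'}\lesssim\norm\gamma_{\ell^\rho}$.

Otherwise $k:=\max(2,p')<s=\rho<\infty$. For $n\in\mathbb Z$ write
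$u=u_1+u_2$, where $\widehat u_1$ is the restriction of $\widehat u$ to
$\bigcup_{0\le j\le n}D_j$. By Chebyshev's inequality, the non-increasing
rearrangement of $u$ satisfies
$u^*(2^{-nd})\le\norm{u_1}_\infty+2^{nd/k}\norm{u_2}_k$. Estimating both terms
by \eqref{HY} and \eqref{block}, with $\gamma_j=0$ for $j<0$, we obtain
$$2^{-\frac{nd}s}u^*(2^{-nd})\lesssim
\sum_{j\le n}2^{-(n-j)\frac ds}\gamma_j
+\sum_{j>n}2^{-(j-n)d(\frac1k-\frac1s)}\gamma_j.$$
The right side is the convolution of $\gamma$ with a summable sequence. Hence
\[\norm u_s^s=\int_0^\infty(u^*)^s
\le2^d\sum_{n\in\mathbb Z}2^{-nd}u^*(2^{-nd})^s
\lesssim\norm\gamma_{\ell^s}^s.\qedhere\]
\end{proof}

\section{Non-symmetric uncertainty inequalities}\label{sec:nonsym}

\subsection{Main result}
For admissible $w$ and $v$, define
\begin{align*}
H_{w,v}(y)&=\sup\big\{\norm f_q:\ \norm{wf}_q\le y,\
\norm{v\widehat f}_p\le1\big\},\\
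\Phi(t)&=t^\kappa\,\Big\|\Big(\frac{2^{j\sigma}}{v(2^j/t)}\Big)_{j\ge0}
\Big\|_{\ell^r}\in(0,\infty].
\end{align*}

\begin{theorem}\label{thm:main}
Let $1\le p,q\le\infty$ and let $w,v$ be admissible. For all $y,t>0$,
$$\min\Big(\frac y{w(t)},\Phi(t)\Big)\lesssim H_{w,v}(y)\lesssim
\max\Big(\frac y{w(t)},\Phi(t)\Big).$$
\end{theorem}

It is enough to treat $t=1$ and $w(1)=1$. Indeed, replace $f$, $w$, $v$, $y$ by
$$t^{d/q}f(t\,\cdot),\qquad w(t\,\cdot)/w(t),\qquad
t^{-\kappa}v(\cdot/t),\qquad y/w(t).$$
This preserves $\norm f_q$ and the two constraints, and the new $\Phi(1)$ is
the old $\Phi(t)$. We make this normalization in the next two subsections and
write
$$\mu_j=\frac{2^{j\sigma}}{v(2^j)},\qquad\Phi=\Phi(1)=\norm\mu_{\ell^r}.$$
Both halves of the proof use H\"older's inequality for sequences in its sharp
form
\begin{equation}\label{seq}
\Phi=\sup\big\{\norm{(\mu_jc_j)}_{\ell^\rho}:\ c_j\ge0,\
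\norm c_{\ell^p}=1\big\}.
\end{equation}
Finitely supported $c$ suffice here: take unit vectors if $p\le\rho$, and
normalized truncations of $(\mu_j^{r/p})$ if $p>\rho$.

\subsection{Proof of the upper bound in Theorem \ref{thm:main}}
We damp the low frequencies of $f$ by a finite difference. This device is taken
from the proof of \cite[Lemma 3.2]{ST}, where it is used for $q<\infty$. Fix
$h\in\R^d$ with $|h|=2$ and set
$$u(x)=\sum_{n=0}^m(-1)^n\binom mnf(x+nh).$$
If $|x|<1$ and $n\ge1$, then $x+nh$ lies outside the unit ball, where $w\ge1$.
So, for every $1\le q\le\infty$,
\begin{equation}\label{diff}
\norm f_q\le\norm u_{L^q(|x|<1)}+2^m\norm{wf}_q.
\end{equation}
For $\xi\in D_j$, \eqref{adm} gives $v(2^j)\le(2^j/|\xi|)^mv(\xi)$, and
therefore
$$|\widehat u(\xi)|=|1-e^{2\pi i\langle h,\xi\rangle}|^m|\widehat f(\xi)|
\lesssim\min(1,|\xi|)^m|\widehat f(\xi)|
\lesssim\frac{v(\xi)|\widehat f(\xi)|}{v(2^j)}.$$
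Thus $\gamma_j\lesssim\mu_j\norm{v\widehat f}_{L^p(D_j)}$ in
Lemma~\ref{lem:local}. Together with \eqref{seq} and \eqref{diff}, the lemma
yields $\norm f_q\lesssim\Phi\norm{v\widehat f}_p+\norm{wf}_q$. \qed

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}
Given $0<L<\Phi$, we shall find a Schwartz function $f$ with
\begin{equation}\label{goal}
\norm{v\widehat f}_p\lesssim1\qquad\text{and}\qquad
L+\norm{wf}_q\lesssim\norm f_q.
\end{equation}
This is enough. A small constant multiple of $\min(1,y/\norm f_q)\,f$ then
meets both constraints, so $H_{w,v}(y)\gtrsim\min(y,L)$, and we let $L\to\Phi$.

We use a dyadic sum of real or complex Gaussians. Such Gaussians are the
standard test functions for \eqref{HY}; see \cite{Wo}. Random signs are
equally standard for $q<2$, and they are used in \cite{ST} too.

Let $G(x)=e^{-\pi|x|^2}$ and $\psi(x)=\max(|x|^a,|x|^m)\,G(x)$. By \eqref{adm},
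\begin{equation}\label{psi}
v(x)G(x/\tau)\le v(\tau)\psi(x/\tau),\qquad\tau>0,
\end{equation}
and the same holds for $w$. If $\sigma=0$, then $r=\infty$ and $\Phi=1/v(1)$,
so $f=G/v(1)$ satisfies \eqref{goal}.

Let $\sigma>0$, so that $s=\max(2,q)$. By \eqref{seq} there is a finitely
supported $c\ge0$ with $\norm c_{\ell^p}=1$ such that $z_j=\mu_jc_j$ satisfies
$\norm z_{\ell^\rho}>L$. With signs $\varepsilon_j$ to be chosen, put
$$f=\sum_{j\ge0}\varepsilon_jz_jg_j,\qquad
g_j(x)=\begin{cases}
2^{jd/q}\,G(2^jx),&q\ge2,\\
G(x)\,e^{-\pi i\sqrt{4^j-1}\,|x|^2},&q<2.
\end{cases}$$
For $\operatorname{Re}\zeta>0$, the Fourier transform of $e^{-\pi\zeta|x|^2}$
is $\zeta^{-d/2}e^{-\pi|\xi|^2/\zeta}$. For $\zeta=1+i\sqrt{4^j-1}$ we have
$|\zeta|=2^j$ and $\operatorname{Re}(1/\zeta)=4^{-j}$. Hence, in both cases,
$$|\widehat g_j(\xi)|=2^{-jd/s'}G(2^{-j}\xi).$$
Since $\sigma-d/s'=-d/p$, it follows from \eqref{psi} that
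$$v(\xi)|\widehat f(\xi)|\le\sum_jc_j2^{-jd/p}\psi(2^{-j}\xi).$$
Moreover $\sum_j\psi(2^{-j}\xi)\lesssim1$, because
$\psi(\xi)\lesssim\min(|\xi|^a,|\xi|^{-1})$. This proves the first half of
\eqref{goal} for $p=\infty$. For $p<\infty$, H\"older's inequality gives
$(v|\widehat f|)^p\lesssim\sum_jc_j^p2^{-jd}\psi(2^{-j}\,\cdot)$, and the right
side has integral $\norm\psi_1$. It remains to choose the signs so that the
second half of \eqref{goal} holds.

\smallskip
{\it Case $q\ge2$.} Take all $\varepsilon_j=1$, so that the terms of $f$ are
non-negative. If $q<\infty$, then $\rho=q$ and
$\norm f_q^q\ge\sum_jz_j^q\norm G_q^q$. If $q=\infty$, then $\rho=1$ and
$f(0)=\sum_jz_j$. In either case $\norm z_{\ell^\rho}\lesssim\norm f_q$. By
\eqref{psi} and \eqref{adm},
$\norm{wg_j}_q\le w(2^{-j})\norm\psi_q\lesssim2^{-ja}$. Hence
$\norm{wf}_q\lesssim\max_jz_j\le\norm z_{\ell^\rho}$, and \eqref{goal} follows.

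\smallskip
{\it Case $q<2$.} Now $\rho=2$ and $|g_j|=G$ for all $j$. For random signs,
\eqref{Kh} gives $\mathbb E|f(x)|^q\approx\norm z_{\ell^2}^q\,G(x)^q$.
Integrating and using $wG\le\psi$, we get
$$\mathbb E\big(L^q+\norm{wf}_q^q\big)\lesssim\norm z_{\ell^2}^q
\lesssim\mathbb E\norm f_q^q.$$
So \eqref{goal} holds for at least one choice of signs. \qed

\subsection{Proof of Theorems \ref{thm:power} and \ref{thm:H}}
Apply Theorem~\ref{thm:main} with $w=|x|^A$ and $v=|\xi|^B$. The sequence
defining $\Phi(t)$ consists of two geometric progressions:
$$\frac{2^{j\sigma}}{v(2^j/t)}=\begin{cases}
t^{B_1}2^{j(\sigma-B_1)},&2^j<t,\\
t^{B_2}2^{j(\sigma-B_2)},&2^j\ge t.
\end{cases}$$
It lies in $\ell^r$ if and only if $B_2>\sigma$, or $B_2=\sigma$ and
$r=\infty$. Since $B_2>0$, table \eqref{table} shows that this is condition
\eqref{cond} for $\beta=B_2$. If the condition fails, then
$H(y)\gtrsim y/w(t)$ for every $t$, and letting $t\to0$ gives $H(y)=\infty$.

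Suppose that it holds. For $t\le1$ only the second progression is present, and
its norm is $\approx t^{B_2}$. For $t>1$ the second has norm
$\approx t^\sigma$ and the first has norm
$\approx t^{\max(B_1,\sigma)}(1+\log t)^\theta$. Thus
$$\Phi(t)\approx\begin{cases}
t^{b_2},&t\le1,\\ t^{b_1}(1+\log t)^\theta,&t\ge1.\end{cases}$$
If $y\le1$, define $t\le1$ by $y=t^{A_1+b_2}$. If $y\ge1$, define $t\ge1$ by
$y=t^{A_2+b_1}(1+\log t)^\theta$, and note that $1+\log t\approx\log(1+y)$. In
both cases $y/w(t)\approx\Phi(t)$, so $H(y)\approx\Phi(t)$. Written in terms of
$y$, this is the formula of Theorem~\ref{thm:H}.

Theorem~\ref{thm:power} follows because \eqref{nonsym} is equivalent to
$H(1)<\infty$ for $A=(\alpha,\alpha)$ and $B=(\beta,\beta)$. \qed

\section{Symmetric uncertainty inequalities}\label{sec:sym}

Let $p\ge2$. For $y>0$ consider the convex set
$$K_y=\big\{f:\ \norm{f|x|^A}_p\le y,\ \norm{\widehat f|\xi|^B}_{p'}\le1\big\}.$$
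Let $H_1$ and $H_2$ denote the function $H$ with $(p,q,A,B)$ replaced by
$(p',p,A,B)$ and by $(p,p',B,A)$, respectively. Applying their definitions to
$f$ and to $\widehat f/y$, we see that
\begin{equation}\label{sups}
\sup_{f\in K_y}\norm f_p=H_1(y),\qquad
\sup_{f\in K_y}\norm{\widehat f}_{p'}=yH_2(1/y).
\end{equation}
We have $\kappa=\sigma=0$ for $H_1$, and $\kappa=0$, $\sigma=\delta$ for $H_2$.
By Theorem~\ref{thm:H}, the product $P(y)=H_1(y)H_2(1/y)$ is finite exactly
when $A_2>\delta$. In that case, with $M=\max(A_1,\delta)$,
$$P(y)\approx\begin{cases}
y^{\frac{B_2^2-A_1M}{(A_1+B_2)(B_2+M)}}\big(\log(1+1/y)\big)^{\eta},&y\le1,\\[2pt]
y^{\frac{B_1-A_2}{A_2+B_1}},&y\ge1,
\end{cases}$$
where $\eta>0$ if $A_1=\delta$ and $\eta=0$ otherwise. So the conditions of
Theorem~\ref{thm:sym} say precisely that $P$ is bounded.

\subsection{Proof of sufficiency in Theorem \ref{thm:sym}}
Let $P$ be bounded, and let $f\ne0$ make the right side of \eqref{sym} finite.
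Normalize $f$ so that $\norm{\widehat f|\xi|^B}_{p'}=1$, and put
$y=\norm{f|x|^A}_p$. Then \eqref{sups} gives
$\norm f_p\norm{\widehat f}_{p'}\le yP(y)\lesssim y$. \qed

\subsection{Proof of necessity in Theorem \ref{thm:sym}}
We use the elementary fact that, up to a constant, two seminorms can be
maximized simultaneously on a convex set.

\begin{lemma}\label{lem:convex}
Let $N_1,N_2$ be seminorms on a vector space and let $K$ be a convex subset.
If $N_1N_2\le R$ on $K$, then $N_1(f)N_2(g)\le16R$ for all $f,g\in K$.
\end{lemma}

\begin{proof}
If $N_1(f)\le2N_1(g)$ or $N_2(g)\le2N_2(f)$, then $N_1(f)N_2(g)\le2R$.
Otherwise the triangle inequality shows that $\varphi=(f+g)/2\in K$ satisfies
$N_1(\varphi)\ge N_1(f)/4$ and $N_2(\varphi)\ge N_2(g)/4$.
\end{proof}

Suppose that \eqref{sym} holds for all Schwartz functions. Then
$\norm f_p\norm{\widehat f}_{p'}\lesssim y$ on $K_y\cap\mathcal S$, and
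Lemma~\ref{lem:convex} gives $\norm f_p\norm{\widehat g}_{p'}\lesssim y$ for
all $f,g\in K_y\cap\mathcal S$. Take the supremum over $f$ and over $g$. The
lower bounds in Theorem~\ref{thm:H} were obtained with Schwartz functions, so
these suprema are comparable to those in \eqref{sups}. Hence
$yP(y)\lesssim y$, and $P$ is bounded. \qed

\end{document}
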